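\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\let\mathcal\mathscr
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Res}{Res}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}

\begin{document}

\title[Quasi-integrable structures]{Quasi-integrable structures: from the
\textsc{ABC}-equation to all integrable quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which integrable equations $f^{ij}(u_x,u_y,u_t)u_{ij}=0$ admit a
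B\"acklund transformation between their tangent and cotangent equations. One
exists if and only if an explicit first-order ordinary differential equation
has a rational solution, and it is then given by a sum of residues. For the
generic integrable equation this means that its five hypergeometric parameters
lie in $\frac13\mathbb Z$. The Veronese web equation has no such
transformation. For equations in general position, the existence of one forces
integrability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In~\cite{K1,K2}, Krasil'shchik searched the \textsc{ABC}-equation
\begin{equation}\label{abc}
Au_xu_{yt}+Bu_yu_{xt}+Cu_tu_{xy}=0,\qquad ABC\neq0,
\end{equation}
for B\"acklund transformations between its tangent and cotangent equations.
These \emph{quasi-integrable structures} are nonlocal counterparts of
symplectic and Hamiltonian operators, cf.~\cite{KKV}. A computer search
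produced them in ten cases with $A+B+C\ne0$, and \cite{K2} lists nine
structures for the Veronese web equation $A+B+C=0$. Such a search cannot
exclude other cases, and it does not explain the values found.

We solve the existence problem for every integrable equation of the form
\begin{equation}\label{eq}
f^{ij}(v)\,u_{ij}=0,\qquad v=(u_1,u_2,u_3),\qquad \det(f^{ij})\neq0,
\end{equation}
in three independent variables. These equations form a $20$-dimensional
family~\cite{BFT}, which contains~\eqref{abc} for all $A$, $B$, $C$.

Put $f(\zeta,\eta)=f^{ij}\zeta_i\eta_j$, $f(\zeta)=f(\zeta,\zeta)$ and
$\partial^l=\partial/\partial v_l$. Parametrize the conic $f=0$ by a covector
$\xi(\la)=\xi^0+\la\xi^1+\la^2\xi^2$, where the $\xi^a(v)$ form a basis. Let
\[
T(\la,\mu)=(\partial^lf^{ij})\,\xi_i(\la)\xi_j(\la)\xi_l(\mu),
\]
and let $T_1$, $T_2$ be the values of $T_\la$, $T_\mu$ at $\mu=\la$. Define
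\[
N(\la)=T(\la,\la),\qquad R(\la)=T_1-2T_2 .
\]
These polynomials have degrees at most $6$ and $4$, and $N'=T_1+T_2$. The
identity $N=0$ is linear degeneracy~\cite{FM}. Everything is governed by the
equation
\begin{equation}\label{ode}
N(\la)\,s'(\la)+R(\la)\,s(\la)=0 .
\end{equation}
If $N\ne0$, the form $R\,d\la/N$ is unchanged by M\"obius transformations
of~$\la$ and by rescalings of $\xi$ and $f$. Equation~\eqref{ode} then has a
nonzero rational solution exactly when all poles of this form are simple and
have integer residues.

Nondegenerate structures are defined in Section~\ref{s:str}, and integrability
in Section~\ref{s:lax}.

\begin{theorem}\label{t1}
If~\eqref{eq} has a nondegenerate structure, then~\eqref{ode} has a nonzero
solution rational in~$\la$. A linearly degenerate equation~\eqref{eq} has a
nondegenerate structure if and only if it is, up to a factor, the
Euler--Lagrange equation of a density $g(v)$.
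\end{theorem}

\begin{theorem}\label{t2}
If~\eqref{eq} is integrable and~\eqref{ode} has a nonzero rational solution,
then~\eqref{eq} has a nondegenerate structure near a generic point. For
$N\neq0$ it is given by formula~\eqref{res} and is unique up to a constant
factor and a degenerate summand.
\end{theorem}

\begin{theorem}\label{t3}
Suppose that $N\ne0$ and $R\,d\la/N$ has at least five distinct poles.
If~\eqref{eq} has a nondegenerate structure, then it is integrable.
\end{theorem}

Several ideas below come from earlier work. The polynomials $N$ and $R$ are
the two components of the tensor $a_{ijk}$ of~\cite{BFT}. The obstruction in
Section~\ref{s:obs} is a three-wave resonance condition in the spirit
of~\cite{ZS}. Pseudopotentials for~\eqref{eq} were obtained in~\cite{BFT}, and
their relation to closed $2$-forms is explained in~\cite[Sec.~4.1]{CK}; we
rederive them in Section~\ref{s:lax} to control their dependence on~$\la$.
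Solutions of linearized equations were built from wave functions
in~\cite{KSM,Bog}. The formula of Section~\ref{s:res} is analogous to the
residue formulas for symplectic forms in~\cite{KP}. Section~\ref{s:cases}
applies the theorems to~\eqref{abc} and to other families.

\section{Structures}\label{s:str}

We work locally and in the complex analytic category. Let $\F$ be the field of
germs of meromorphic functions of finitely many jet variables at a point of the
infinitely prolonged equation~$\E$. Let $\D=\F[D_1,D_2,D_3]$ be the ring of
operators in total derivatives. The linearization of~\eqref{eq} is
\[
L=f^{ij}D_iD_j+(\partial^lf^{ij})u_{ij}D_l .
\]
Fibrewise linear functions on the tangent and cotangent equations form the left
modules $\M=\D q\cong\D/\D L$ and $\M^*=\D/\D L^*$.

Let $\Ss\subset\D$ consist of the operators whose principal symbol is not
divisible by the irreducible quadric~$f$. This multiplicative set is a left Ore
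set. Indeed, let $Z\in\Ss$. Every cyclic submodule of $\D/\D Z$ has its
characteristic variety in the zero set of the symbol of~$Z$~\cite{Bj}. Its
generator is therefore killed by an operator whose symbol is a power of that
symbol.

\begin{definition}
A linear covering over the tangent equation is a $\D$-module $\W\supset\M$. It
is \emph{admissible} if every $w\in\W$ satisfies $Zw\in\M$ for some $Z\in\Ss$,
that is, if $\Ss^{-1}\W=\Ss^{-1}\M$. A \emph{structure} is an element $p$ of an
admissible covering such that $L^*p=0$. It is \emph{degenerate} if $Zp=0$ for
some $Z\in\Ss$.
\end{definition}

Admissibility excludes trivial coverings such as $\M\oplus\M^*$. It holds for
any tower in which some derivative of each new variable is expressed through
that variable and the earlier ones. Thus it holds for the coverings
of~\cite{K1,K2} and their extensions. No bound on orders or on the number of
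nonlocal variables is imposed.

After division by $L$, every nonzero element of $\M$ has the form $Zq$ with
$Z\in\Ss$. Hence $\M$ embeds in $\Ss^{-1}\M$, and the latter is a simple
$\Ss^{-1}\D$-module. The same holds for~$\M^*$. So $p$ is nondegenerate exactly
when it defines an embedding $\M^*\subset\W$, that is, a genuine B\"acklund
transformation. In that case $\Ss^{-1}\M^*\cong\Ss^{-1}\M$. In particular,
starting from the cotangent equation leads to the same existence problem.

Let $\Oo_j$ be the space of homogeneous rational functions of $\zeta$ over $\F$
of degree~$j$ whose denominators are prime to~$f$. The formal series
$P=\sum_{j\le d}P_j$, $P_j\in\Oo_j$, form a ring $\Pp\supset\D$ under
\[
P\circ Q=\sum_\alpha\frac1{\alpha!}\,\partial_\zeta^\alpha P\cdot D^\alpha Q .
\]
Elements of $\Ss$ are invertible in $\Pp$, so $\Ss^{-1}\D\subset\Pp$. A nonzero
element of $\Ss^{-1}\M$ is $Pq$, where the principal symbol $\sigma=P_d$ is
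prime to~$f$. Its \emph{order} $d$ and its \emph{symbol}
$s(\la)=\sigma(\xi(\la))\in\F(\la)$ do not depend on the choice of~$P$.

\section{Obstructions}\label{s:obs}

\begin{proposition}\label{p1}
The symbol $s$ of a nondegenerate structure satisfies~\eqref{ode}. If $N\ne0$,
the order of the structure is zero.
\end{proposition}

\begin{proof}
Write the structure as $Pq$. Then
\begin{equation}\label{int}
L^*P=QL,
\end{equation}
where $P,Q\in\Pp$ have the same order $d$ and principal symbol $\sigma$. We
linearize this identity with respect to~$u$.

Let $\M_r=\D r$ be a second copy of $\M$. Linearization in the direction $r$ is
a derivation $\F\to\M_r$ that commutes with the $D_i$; we denote it by a dot.
Applied to coefficients, it maps $\Pp$ to the bimodule $\Pp_r$ of series
$\sum_{j\le j_0}U_j$ with $U_j\in\M_r\otimes_\F\Oo_j$. Thus $U=\dot P$ and
$U'=\dot Q$ satisfy
\begin{equation}\label{lin}
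L^*U-U'L=K,\qquad K=Q\dot L-\dot L^*P .
\end{equation}

A term of order $m$ in $r$ and degree $j$ in $\zeta$ is given \emph{weight}
$m+j$. Leading parts are written by replacing the derivatives of $r$ by
monomials in a covector $\eta$ with $f(\eta)=0$. Left multiplication by $Q$
multiplies a leading part by $\sigma(\zeta+\eta)$, expanded in powers
of~$\eta$. Right multiplication by $P$ multiplies it by $\sigma(\zeta)$.

Put $f_\eta=\eta_l\partial^lf$. The operators $\dot L$ and $\dot L^*$ have
weight at most $3$, and their parts of weight $3$ are
\[
\Gamma=f_\eta(\zeta)+f_\zeta(\eta),\qquad
\Gamma^*=f_\eta(\zeta+\eta)-f_{\zeta+\eta}(\eta).
\]
So $K$ has weight at most $d+3$, and its part of weight $d+3$ is
$\sigma(\zeta+\eta)\Gamma-\Gamma^*\sigma(\zeta)$.

Reduction modulo $f(\zeta)$ amounts to the substitution $\zeta=\xi(\la)$,
$\eta=b\,\xi(\mu)$. Homogeneous leading parts then lie in the domain
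$\F(\la)[\mu,b]$, and $f(\zeta,\eta)$ becomes a nonzero multiple of
$b\delta^2$, where $\delta=\mu-\la$.

\emph{Step 1: we may assume that $U$, $U'$ have weight at most $d+1$.}
Equation~\eqref{lin} is preserved by $(U,U')\mapsto(U-ZL,\,U'-L^*Z)$,
$Z\in\Pp_r$. Choose $\F$-linear complements $\mathcal C_j$ to $f\Oo_{j-2}$
in~$\Oo_j$. Working from the top degree down, we can arrange that
$U_j\in\M_r\otimes\mathcal C_j$ for all~$j$.

Suppose that the bound holds for $U_i$, $U_i'$ with $i>j$. The component of
degree $j+2$ of~\eqref{lin} shows that $f\cdot(U_j-U_j')$ has weight at most
$d+3$. So $U_j-U'_j$ has weight at most $d+1$. Assume that $U_j$ has weight
$w>d+1$ and leading part~$\pi$. Reduce the component of degree $j+1$
of~\eqref{lin} modulo $f(\zeta)$. This removes $U_{j-1}$ and $U'_{j-1}$, and
the only term of weight $w+2$ is $2f(\zeta,\eta)\pi$. Hence $\pi\equiv0$ modulo
$f(\zeta)$, contrary to the choice of~$\mathcal C_j$. The bound follows by
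induction.

\emph{Step 2.} Modulo $f(\zeta)$, the part of weight $d+3$ of the left side
of~\eqref{lin} is now a multiple of $f(\zeta+\eta)\equiv2f(\zeta,\eta)$.
Therefore, as power series in~$b$,
\begin{equation}\label{reson}
\sigma(\zeta+\eta)\,\Gamma\equiv\Gamma^*\sigma(\zeta)\pmod{\delta^2}.
\end{equation}
Modulo $\delta^2$ we have $\zeta+\eta\equiv(1+b)\,\xi(\la')$ with
$\la'=\la+b\delta/(1+b)$. Hence
\begin{align*}
\sigma(\zeta+\eta)&\equiv(1+b)^d\Big(s+\frac{b\delta}{1+b}\,s'\Big),\\
\Gamma&=bT(\la,\mu)+b^2T(\mu,\la)\equiv b\big[(1+b)N+\delta(T_2+bT_1)\big],\\
\Gamma^*&\equiv(1+b)^2b\,T(\la',\mu)-(1+b)b^2\,T(\mu,\la')
\equiv b\big[(1+b)N+\delta(1+2b)T_2\big].
\end{align*}
The coefficients of $\delta^0$ and $\delta^1$ in~\eqref{reson} give
\[
\big((1+b)^d-1\big)Ns=0,\qquad
(1+b)^d\big(bNs'+(T_2+bT_1)s\big)=(1+2b)T_2s .
\]
If $N\ne0$, the first identity gives $d=0$, and the second
becomes~\eqref{ode}. If $N=0$, then $T_1=-T_2$, and the second identity reads
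\[
\big((1+b)^d(1-b)-(1+2b)\big)\,T_2=0 .
\]
The first factor is a nonzero rational function of~$b$, since it equals $-3$ at
$b=1$. So $T_2=0$, hence $R=0$, and~\eqref{ode} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The first claim is Proposition~\ref{p1}. If $N=0$, it forces $R=0$, and then
the equation is variational by Appendix~\ref{app}. Conversely, if
$cf^{ij}=\partial^i\partial^jg$, then $cL$ is self-adjoint and $p=cq$ is a
nondegenerate structure.
\end{proof}

\section{Lax pairs}\label{s:lax}

We identify covectors with horizontal $1$-forms and put
$\theta=\xi_i(\la)\,dx^i$. Let $X_0$, $X_1$, $X_2$ be the combinations of the
$D_i$ with $\theta(X_a)=\la^a$. Put
\[
\bar V_j=X_{j+1}-\la X_j\quad(j=0,1),\qquad \Delta=\det(\xi^0,\xi^1,\xi^2).
\]
Rescale the equation so that $f(\zeta)=\zeta(X_0)\zeta(X_2)-\zeta(X_1)^2$.

If $H$ is the Hessian of $u$, then~\eqref{eq} reads $H(X_0,X_2)=H(X_1,X_1)$.
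So the second derivatives on $\E$ amount to an arbitrary linear functional on
polynomials of degree at most $4$ in $\mu$, namely
$\langle\mu^{a+b}\rangle=H(X_a,X_b)$. With $\nabla_\mu=\xi_l(\mu)\partial^l$,
any function $\phi(\la,v)$ satisfies
$X_a\phi=\langle\mu^a\nabla_\mu\phi\rangle$.

Put $n_a=(\nabla_\mu\xi(\la))(X_a)$ and, as before, $\delta=\mu-\la$.
Differentiating $f(\xi(\la))=0$ gives $T=-(n_2-2\la n_1+\la^2n_0)$. Define
\[
G=n_2-(\la+\mu)n_1+\la\mu\, n_0,\qquad Y_\mu=\delta\,\nabla_\mu+G\,\partial_\la .
\]
The $Y_\mu$ are fields of Gibbons--Tsarev type~\cite{GT} on the
$(\la,v)$-space. The polynomial $G$ has degree at most $3$ in each variable,
and $G(\la,\la)=-N$. Evaluating both sides on $X_0,X_1,X_2$, one checks that
\begin{equation}\label{key}
\delta\,Y_\mu\xi(\la)=(\delta^2n_0+T)\,\xi(\la)-T\,\xi(\mu).
\end{equation}
In particular, $(Y_\mu\xi)(\bar V_j)=-\mu^jT$ and $(Y_\mu\xi)(X_0)=\delta n_0$.
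Finally, let
\[
V_j=\bar V_j+m_j\partial_\la,\qquad m_j=\langle\mu^jG\rangle,\qquad
\text{so that}\quad V_j\phi=\langle\mu^jY_\mu\phi\rangle .
\]

\begin{definition}
Equation~\eqref{eq} is \emph{integrable} if some fields
$\bar V_j+\tilde m_j\partial_\la$ span an involutive distribution on~$\E$,
where the $\tilde m_j$ are linear forms in the second derivatives with
coefficients depending on $(\la,v)$.
\end{definition}

This covers all equations~\eqref{eq} that are integrable by hydrodynamic
reductions. Indeed, by~\cite[Theorem~5]{FK} their solutions carry
Einstein--Weyl structures whose connections are linear in the $u_{ij}$, and the
null totally geodesic surfaces provide the distribution.

\begin{lemma}\label{l1}
For any equation~\eqref{eq},
$[V_0,V_1]=c_0V_0+c_1V_1+E\,\partial_\la$, where $c_0,c_1,E$ are polynomials
in $\la$ and $\deg E\le4$. The equation is integrable if and only if $E=0$, and
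then necessarily $\tilde m_j=m_j$.
\end{lemma}

\begin{proof}
By~\eqref{key},
$d\theta(V_0,V_1)=(V_0\xi)(\bar V_1)-(V_1\xi)(\bar V_0)=0$. So the commutator
has the stated form. Its horizontal part is
\[
[\bar V_0,\bar V_1]+m_1X_0-m_0X_1=-\la c_0X_0+(c_0-\la c_1)X_1+c_1X_2 .
\]
Hence $c_0,c_1$ are polynomials of degree at most $2$. Their
$\la^2$-coefficients are the $\la^3$-coefficients of $-m_1$ and $m_0$,
respectively. The terms of degree $5$ in $E=V_0m_1-V_1m_0-c_0m_0-c_1m_1$
therefore cancel.

Now let $\tilde m_j=\langle G_j\rangle$ define an involutive distribution.
Third derivatives of $u$ enter the involutivity condition only through
$\bar V_0\tilde m_1-\bar V_1\tilde m_0$. They can be shifted on $\E$ by
$\xi_i(\mu)\xi_j(\mu)\xi_l(\mu)$, which gives $G_1=\mu G_0$. The value of
$d\theta$ on the two fields is then $\langle\delta(G-G_0)\rangle$. It must
vanish, so $G_0=G$.
\end{proof}

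For the rest of this section the equation is integrable. Forms are written in
$d\la$ and the $dx^i$, with $d=d\la\,\partial_\la+dx^iD_i$; in particular,
$dv_l=u_{li}\,dx^i$. Let $\Omega_0$ be the $2$-form with kernel
$\Pi=\operatorname{span}(V_0,V_1)$ and $\Omega_0(\partial_\la,X_0)=1$.

\begin{lemma}\label{l2}
If $\Psi(\la,v)\Omega_0$ is closed, then $\Psi^3N^2$ satisfies~\eqref{ode} and
the $V_j\log\Psi$ are polynomials in~$\la$. If $N\ne0$, such a $\Psi\neq0$
exists locally.
\end{lemma}

\begin{proof}
By involutivity, the Lie derivative of $\Omega_0$ along $V_j$ is $k_j\Omega_0$,
where
\[
k_j=-\Omega_0([V_j,\partial_\la],X_0)-\Omega_0(\partial_\la,[V_j,X_0]).
\]
Since $[V_j,\partial_\la]=X_j-m_j'\partial_\la$ and $\Omega_0(X_1,X_0)=-m_0$,
the first term equals $m_j'+jm_0$. The second equals
$d\theta(V_j,X_0)=\langle\mu^j\delta n_0-n_{j+1}+\la n_j\rangle$. Hence
\[
k_j=\langle\mu^jk\rangle,\qquad k=G_\la+\mu n_0-n_1,\qquad k(\la,\la)=-T_1 .
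\]
The form $\Psi\Omega_0$ is closed if and only if $V_j\log\Psi=-k_j$, that is,
$Y_\mu\log\Psi=-k$. At $\mu=\la$ this gives $N\Psi_\la=-T_1\Psi$. Since
$3T_1=2N'+R$, the function $\Psi^3N^2$ satisfies~\eqref{ode}.

Where $N\ne0$, the four $\mu$-coefficients of $Y_\mu$ form a frame on the
$(\la,v)$-space. As $k$ has degree at most $3$ in $\mu$, there is a unique
$1$-form $\omega$ on this space with $\omega(Y_\mu)=-k$. Commuting the two Lie
derivatives gives $V_0k_1-V_1k_0=c_0k_0+c_1k_1$, which means
$d\omega(\langle Y_\mu\rangle,\langle\mu Y_\mu\rangle)=0$. Taking
$\langle\phi\rangle=\phi(\mu_1)+\phi(\mu_2)$, we get
$d\omega(Y_{\mu_1},Y_{\mu_2})=0$. So $\omega$ is closed, and
$\omega=d\log\Psi$.
\end{proof}

Given $\Psi$, define a covector-valued $1$-form $\alpha=(\alpha_i)$ on the
$(\la,v)$-space by
\[
\alpha(\partial_\la)=\Psi\,\xi(\la),\qquad
\alpha(\nabla_\mu)=-\Psi\,\frac{G\,\xi(\la)+N\,\xi(\mu)}{\delta}.
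\]
The fraction is a polynomial in $\la,\mu$ of degree at most $2$ in $\mu$, so
$\alpha$ is well defined. We have
\begin{equation}\label{al}
\alpha(Y_\mu)=-\Psi N\xi(\mu),\qquad
\alpha(\eta_l\partial^l)(\bar V_j)=-\Psi N\eta(X_j).
\end{equation}
Put $\Omega=\alpha_i\wedge dx^i$. By~\eqref{al}, on $\E$ we have
$\Omega(V_j,X_a)=0$ and $\Omega(V_j,\partial_\la)=0$, so $\Omega=\Psi\Omega_0$
there. Off the equation, \eqref{al} gives
$\Omega(\bar V_0,\bar V_1)=\Psi Nf^{ij}u_{ij}$. Since
$\Omega(\partial_\la,\cdot)=\Psi\theta$, it follows that
\begin{equation}\label{sq}
\tfrac12\,\Omega\wedge\Omega=\Psi^2N\Delta\,f^{ij}u_{ij}\;d\la\wedge d^3x .
\end{equation}

We also use the following remark. If $M_i^l(\la,v)\,dv_l\wedge dx^i$ vanishes
on~$\E$, then $M$ is a scalar matrix. Indeed, taking
$u_{ij}=\xi_i(\mu)\xi_j(\mu)$ shows that every $\xi(\mu)$ is an eigenvector
of~$M$.

\begin{lemma}\label{l3}
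Let $\Psi\Omega_0$ be closed. Then $d\alpha_i=\epsilon\wedge dv_i$ for a closed
$1$-form $\epsilon$ on the $(\la,v)$-space. For a free differential variable
$r$ independent of $\la$, the form
$\beta(r)=\alpha_i(r_l\partial^l)\,dx^i+r\epsilon$ satisfies
\begin{equation}\label{be}
d\beta(r)\wedge\Omega=\Psi^2N\Delta\,L(r)\;d\la\wedge d^3x\qquad\text{on }\E .
\end{equation}
\end{lemma}

\begin{proof}
Write $d\alpha_i=d\la\wedge M_i^l\,dv_l+B_i$, where the $B_i$ are $2$-forms in
the $dv_l$. We know that $d\alpha_i\wedge dx^i=0$ on $\E$. By the remark, $M$
is scalar.

Next take $u_{ij}=\zeta_i\zeta_j+\eta_i\eta_j$ with $\zeta,\eta$ on the conic.
This gives $\det(B(\zeta,\eta),\zeta,\eta)=0$. Write
$B(\zeta,\eta)=\hat B(\zeta\times\eta)$ with a matrix~$\hat B$. The products
$\zeta\times\eta$ are dense in $\mathbb C^3$, so $\hat B$ is skew-symmetric.
This means that $B_i=\epsilon'\wedge dv_i$ for one form~$\epsilon'$. Thus
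$d\alpha_i=\epsilon\wedge dv_i$. Now $d\epsilon\wedge dv_i=0$ for $i=1,2,3$, so
$d\epsilon=0$.

Locally $\epsilon=de$ and $\alpha_i-e\,dv_i=dF_i$. Hence $\Omega=d(F_i\,dx^i)$,
on and off the equation. The evolutionary derivation $\mathbf E_r$ with
$\mathbf E_r(u)=r$, $\mathbf E_r(\la)=0$ takes $F_i\,dx^i$ to
$\beta(r)-d(er)$. So $\mathbf E_r\Omega=d\beta(r)$. Apply $\mathbf E_r$
to~\eqref{sq} and restrict to~$\E$.
\end{proof}

\section{Residues}\label{s:res}

\begin{proof}[Proof of Theorem~\ref{t2}]
If $N=0$, then $R=0$ and Appendix~\ref{app} applies. Let $N\neq0$. By
Lemma~\ref{l2}, $\Psi^3$ is rational in $\la$. So near a generic point
\[
\Psi=c(v)\prod_z(\la-z(v))^{e_z},\qquad 3e_z\in\mathbb Z\setminus\{0\}.
\]
Passing to the parameter $1/\la$ preserves $\Pi$, by Lemma~\ref{l1}, and
replaces $\Psi$ by $-\la^4\Psi$. The exponent at infinity is thus
$-4-\sum e_z$, and the set $\Lambda$ of points of the conic with nonzero
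exponent is not empty. Choose the parameter so that $\infty\in\Lambda$. The
forms $\alpha/\Psi$ and $\epsilon/\Psi$ are rational in $\la$, with poles only
in~$\Lambda$.

\emph{The covering.} For each $z\in\Lambda$ we construct a formal series
\begin{equation}\label{h}
h_z=\Psi\sum_{n\ge n_0}w_{z,n}\,y^n\qquad\text{with}\qquad
V_jh_z=\beta(q)(V_j),\quad j=0,1 .
\end{equation}
Let $z$ be finite and $y=\la-z$. The case $z=\infty$ is the same in the
parameter $y=1/\la$.

Since $V_j\log\Psi$ is regular at $z$ and $e_z\ne0$, the function $V_j(y)$ is
divisible by~$y$. So the operators $\V_j=\Psi^{-1}\circ V_j\circ\Psi$ satisfy
\[
\V_j(wy^n)=(\V_{j,n}w)\,y^n+O(y^{n+1}),\qquad
\V_{j,n}=X_{j+1}-zX_j+a_{j,n},\quad a_{j,n}\in\F .
\]
Lemma~\ref{l1} gives $(\V_0-c_1)\V_1=(\V_1+c_0)\V_0$, and hence
\begin{equation}\label{syz}
(\V_{0,n}-c_1(z))\,\V_{1,n}=(\V_{1,n}+c_0(z))\,\V_{0,n}.
\end{equation}
Put $\beta_j=\Psi^{-1}\beta(q)(V_j)$. Since $Lq=0$, identity~\eqref{be} gives
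$(\V_0-c_1)\beta_1=(\V_1+c_0)\beta_0$.

Take $n_0$ not exceeding the orders of the $\beta_j$ in~$y$. Suppose that a
partial sum $\tilde h$, with coefficients in an admissible covering, satisfies
$\beta_j-\V_j\tilde h=\gamma_jy^n+O(y^{n+1})$. Then
\[
(\V_{0,n}-c_1(z))\,\gamma_1=(\V_{1,n}+c_0(z))\,\gamma_0 .
\]
The symbols of $\V_{0,n}$ and $\V_{1,n}$ are coprime linear forms. By induction
on the order, every left relation between these two operators is therefore a
multiple of~\eqref{syz}. So adjoining a generator $w_{z,n}$ with
$\V_{j,n}w_{z,n}=\gamma_j$ imposes no relation on the old variables. The new
covering is admissible because $\V_{0,n}\in\Ss$. This constructs~\eqref{h}.

\emph{The structure.} Put
\begin{equation}\label{res}
p=\Delta\sum_{z\in\Lambda}\Res_{\la=z}\Psi^2N\,h_z\,d\la .
\end{equation}
This makes sense because $\Psi^3$ is rational, and it involves only finitely
many $w_{z,n}$.

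By~\eqref{h}, the form $dh_z-\beta(q)$ vanishes on $\Pi$, so its product with
$\Omega$ is zero. For a free variable $r$, identity~\eqref{be} then gives
\[
d\big(h_z\,\beta(r)\wedge\Omega\big)=\beta(q)\wedge\beta(r)\wedge\Omega
+h_z\Psi^2N\Delta\,L(r)\;d\la\wedge d^3x .
\]
Take the residue at $z$ and sum over $\Lambda$. Residues kill
$\la$-derivatives and commute with the $D_i$, so the left side gives a total
divergence. The first term on the right is a rational form, the same for all
$z$, with poles only in $\Lambda$. Its residues sum to zero. Thus $p\,L(r)$ is
a total divergence for free~$r$, and integration by parts gives $L^*p=0$.

\emph{Nondegeneracy.} Each $\gamma_j$ is linear in $q$, the earlier $w_{z,n}$
and their first derivatives. By induction, all $w_{z,n}$ have order at most $0$
in $\Ss^{-1}\M$. Let $\hat h$ be the series of their symbols of order $0$,
evaluated at $\xi(\mu)$. By~\eqref{al}, $\beta_0=-NX_0q+(\dots)q$. So the part
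of order $1$ of~\eqref{h} for $j=0$ reads $(\mu-\la)\hat h=-N(\la)$. The symbol
of $p$ is therefore
\[
\Delta\sum_{z\in\Lambda}\Res_{\la=z}\frac{\Psi^3N^2}{\la-\mu}\,d\la
=-\Delta\,(\Psi^3N^2)(\mu)\neq0 .
\]

\emph{Uniqueness.} This step does not use integrability. By
Proposition~\ref{p1}, every nondegenerate structure has order~$0$. On the
conic, the terms of degree $1$ in~\eqref{int} give
\[
f_{\zeta_i}D_i\sigma-(D_if)\,\sigma_{\zeta_i}=\kappa\,s ,
\]
where $\kappa$ is a polynomial in $\la$ determined by~$L$. At $\zeta=\xi(\la)$
we have $f_{\zeta_i}D_i=\bar V_1-\la\bar V_0$ and
$D_if=\langle T\xi_i(\mu)\rangle$. Using~\eqref{key} and
$\zeta_i\sigma_{\zeta_i}=0$, we rewrite the equation as
\begin{equation}\label{tr}
(V_1-\la V_0)\,s=\kappa\,s .
\end{equation}

Let $p_1$, $p_2$ be two nondegenerate structures. By~\eqref{ode}, the ratio $c$
of their symbols is independent of~$\la$. By~\eqref{tr},
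$(X_2-2\la X_1+\la^2X_0)c=0$, so all $D_ic$ vanish. As $D_1$ is injective on
$\M_r$, we get $\dot c=0$, and $c$ is a constant. If $p_1-cp_2$ were nonzero in
$\Ss^{-1}\M$, it would be a nondegenerate structure of negative order. This is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By~\eqref{ode}, the poles of $R\,d\la/N$ are the zeros and poles of the
symbol~$s$. Near a generic point they are analytic functions $z(v)$, and we may
assume that they are finite.

Since $\kappa$ in~\eqref{tr} is a polynomial,
$(V_1-\la V_0)(\la-z)=\langle\delta\,Y_\mu(\la-z)\rangle$ vanishes at $\la=z$.
The functional $\langle\cdot\rangle$ is arbitrary, so $Y_\mu(\la-z)$ vanishes
there too. Thus $V_0$, $V_1$ and their commutator are tangent to the
hypersurface $\la=z$, and $E(z)=0$. A polynomial of degree at most $4$ with
five roots is zero. Lemma~\ref{l1} completes the proof.
\end{proof}

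When a pseudopotential is known, the criterion can be read off from it.

\begin{corollary}\label{c1}
Let~\eqref{eq} be the compatibility condition of a system $\psi_i=F_i(\la,v)$
in parametric form. Suppose that $\partial_\la F_i=\Psi\,\xi_i$, where the
$\xi_i$ are linearly independent polynomials in $\la$ of degree at most $2$.
Then a nondegenerate structure exists near a generic point if and only if
$\Psi^3$ is rational in~$\la$.
\end{corollary}

\begin{proof}
Put $\hat\Omega=d(F_i\,dx^i)$. The hypothesis means that
$\hat\Omega\wedge\hat\Omega$ is a nonzero multiple of $f^{ij}u_{ij}$. This form
vanishes for $u_{ij}=\xi_i\xi_j$, so $\xi$ parametrizes the conic. On $\E$, the
kernel of $\hat\Omega$ is a distribution as in the definition of integrability.
By Lemma~\ref{l1}, $\hat\Omega=\Psi\Omega_0=\Omega$ on~$\E$. The difference
$\hat\Omega-\Omega$ has the form $M_i^l\,dv_l\wedge dx^i$. So $M$ is scalar,
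and the difference vanishes identically. Now~\eqref{sq} gives $N\ne0$. Apply
Lemma~\ref{l2} and Theorems~\ref{t1} and~\ref{t2}.
\end{proof}

\section{Cases}\label{s:cases}

We begin with~\eqref{abc}. Put $(a_1,a_2,a_3)=(A,B,C)$, $\Sigma=A+B+C$,
$(g_1,g_2,g_3)=(\la,1-\la,-1)$ and $g=g_1g_2g_3$. The conic is parametrized by
$\xi_l=a_lv_l\,g/g_l$. With $c=ABC\,v_1v_2v_3$ we find
\begin{gather*}
T=c\,g(\la)g(\mu)\sum_la_l\frac{g_l(\la)}{g_l(\mu)},\\
N=c\,\Sigma\,g^2,\qquad R=c\,g^2\sum_l(3a_l-\Sigma)\frac{g_l'}{g_l}.
\end{gather*}

\subsection{$A+B+C=0$}
Here $N=0$ and $R\ne0$. By Theorem~\ref{t1}, \emph{the Veronese web equation
has no nondegenerate structure of any order}. So the nine structures
of~\cite[Sec.~3.1]{K2} are degenerate. For the first of them this can be seen
directly: the equation for $w_{13,t}$ in~\cite[App.~A.1]{K2} is equivalent to
$D_t(u_x^2\,\mathcal I_{11}/u_t)=0$.

\subsection{$A+B+C\ne0$}
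Equation~\eqref{ode} is solved by $s=\prod_lg_l^{\,1-3a_l/\Sigma}$. Hence a
nondegenerate structure exists exactly when
\[
A:B:C=n_1:n_2:n_3,\qquad n_l\in\mathbb Z\setminus\{0\},\qquad n_1+n_2+n_3=3 .
\]
The triple $(1,1,1)$ is the variational case. Up to order, the ten cases
of~\cite{K1,K2} are $(2,2,-1)$, $(3,1,-1)$, $(3,2,-2)$ and $(3,3,-3)$, which
are the remaining triples with $\max n_l\le3$.

\subsection{The generic integrable equation}
Odesskii and Sokolov~\cite[Sec.~4, Example~4]{OS} describe the generic
integrable equation~\eqref{eq} by hypergeometric functions of three variables
$z_1,z_2,z_3$ with parameters $s_1,\dots,s_5$. The $v_l$ are ratios of these
functions. Their pseudopotential has the form required in Corollary~\ref{c1},
with
\[
\Psi=\la^{-s_4-1}(\la-1)^{-s_5-1}\prod_{k=1}^3(\la-z_k)^{-s_k-1}.
\]
The three quadratic polynomials are independent because their coefficient
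matrix is, up to invertible factors, the Jacobi matrix
$\partial v_l/\partial z_k$. So \emph{a nondegenerate structure exists if and
only if $3s_1,\dots,3s_5$ are integers}.

\subsection{$u_{yt}=au_yu_{xx}+bu_xu_{xy}$}
For $a=(3-r)/(2-r)^2$ and $b=-(3-r)/\big((1-r)(2-r)\big)$, $r\ne1,2,3$, this is
the integrable $r$-th dispersionless Dym equation~\cite{BFT}. Taking
$\xi=(\la,\,1,\,av_2\la^2+bv_1\la)$, we get $T=-a\la^2-b\la\mu$ and
$R/N=(3r-4)/\la$. The criterion is $3r\in\mathbb Z$.

For example, $r=5/3$ rescales to $u_{yt}=2u_yu_{xx}+u_xu_{xy}$, with
$s=1/\la$. Its structure is
\[
q_x=p_t-u_xp_x+u_{xx}p,\qquad q_y=2u_yp_x+u_{xy}p .
\]
Eliminating $q$ gives $L^*p=0$. Eliminating $p$ gives $Lq=0$, because
$\sqrt{u_y}\,p$ is a potential for the linearization of the conservation law
$(\sqrt{u_y})_t=(\sqrt{u_y}\,u_x)_x$.

\section*{Conclusion}

The table collects the criteria proved above.
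\begin{center}
\begin{tabular}{|l|l|}
\hline
Equation & A nondegenerate structure exists\\ \hline
any integrable & iff \eqref{ode} has a rational solution $s\ne0$\\ \hline
any linearly degenerate & iff the equation is variational\\ \hline
$R\,d\la/N$ has at least $5$ poles & iff it is integrable and such $s$ exists\\ \hline
Odesskii--Sokolov family & iff all $3s_k\in\mathbb Z$\\ \hline
$r$-th dispersionless Dym & iff $3r\in\mathbb Z$\\ \hline
\textsc{ABC}, $\Sigma\ne0$ & iff $3A/\Sigma,\ 3B/\Sigma\in\mathbb Z$\\ \hline
\textsc{ABC}, $\Sigma=0$ & never\\ \hline
\end{tabular}
\end{center}
For nonintegrable equations with $N\ne0$ and at most four poles, we have proved
only the necessary condition of Theorem~\ref{t1}. As in~\cite{K1,K2}, the
coefficients of our structures are local functions on~$\E$. We have not
examined whether the structures~\eqref{res} satisfy the closedness condition
for symplectic operators.

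\appendix
\section{The case $N=R=0$}\label{app}

This is the case $a_{ijk}=0$ of~\cite{BFT}. We check that the equation is
variational. Since $T$ is divisible by $(\la-\mu)^2$,
\[
\partial^lf^{ij}=a^lf^{ij}+b^if^{jl}+b^jf^{il}
\]
for some functions $a^l(v)$, $b^l(v)$. Put
$\chi^{lm}=\partial^ma^l-\partial^la^m$ and $P^{im}=\partial^mb^i-b^ib^m$.
Equality of mixed derivatives gives
\[
\chi^{lm}f^{ij}+P^{im}f^{jl}-P^{il}f^{jm}+P^{jm}f^{il}-P^{jl}f^{im}=0 .
\]
Contract this with the inverse of $(f^{ij})$, once in $i,j$ and once in $j,l$,
and take skew parts. We obtain
\[
3\chi+2(P-P^\top)=0,\qquad 2\chi+3(P-P^\top)=0 .
\]
So $a^l\,dv_l$ and $b^l\,dv_l$ are closed. Choose $c$ with
$\partial^l\log c=b^l-a^l$. Then $\partial^l(cf^{ij})$ is totally symmetric,
hence $cf^{ij}=\partial^i\partial^jg$ for some $g(v)$.

\end{document}
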